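\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
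\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfs}{\mathbf{s}}

\begin{document}

\title{Integral torsion points for $T$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of Ih's conjecture for uniformizable abelian $T$-modules of any dimension over a global function field: the torsion points which are $S$-integral with respect to a divisor are not Zariski dense, unless each component of the divisor is a torsion coset. We also prove that Galois orbits of torsion points equidistribute, at every place, against functions with logarithmic singularities along a divisor. The main new tool is the following inequality: if a fixed polynomial does not vanish at a torsion point whose order has degree $n\ge 3$, then its valuation there is at most $\exp((\log n)^C)$.
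\end{abstract}

\maketitle

\section{Introduction}

The following conjecture of Ih (see \cite{BIR}) is the counterpart for integral points of the Manin--Mumford conjecture.

\begin{conjecture}
\label{Ih}
Let $D$ be an effective divisor on an abelian variety over a number field, and let $S$ be a finite set of places containing the archimedean ones. If the torsion points which are $S$-integral with respect to $D$ are Zariski dense, then each component of $D$ is a torsion translate of an abelian subvariety.
\end{conjecture}

Baker, Ih and Rumely \cite{BIR} proved this for elliptic curves, together with its analogue for $\mathbb{G}_m$. In higher dimension it is open. The obstacle is that one conjugate of a torsion point might be extremely close to $D$ at an archimedean place. In dimension $1$, linear forms in logarithms exclude this. For tori of higher dimension one meets Myerson's problem on small sums of roots of unity \cite{Myerson}: no lower bound $\exp(-o(N))$ is known for the nonzero sums of five $N$-th roots of unity (see \cite{Cheng}). Dimitrov and Habegger \cite{DH} overcame the obstacle for the essentially atoral divisors on tori. For abelian varieties over global function fields, de Jong, Looper and Shokrieh \cite{JLS} proved a version of Conjecture~\ref{Ih} for prime-to-$p$ torsion. They use a theorem of Tate--Voloch type, which keeps the torsion points outside $D$ at a bounded distance from it.

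For Drinfeld modules the obstacle reappears, since at an infinite place the torsion points are dense in an infinite compact group. Answering a question from \cite{GT}, Ghioca \cite{Ghioca} proved the analogue of Conjecture~\ref{Ih} for Drinfeld modules with good reduction at all finite places and without complex multiplication. His proof uses linear forms in logarithms and the open image theorem of Pink and R\"utsche. He also raised the problem for $T$-modules of higher dimension, and pointed out that it would be difficult. In this paper we solve it for all uniformizable abelian $T$-modules, which are Anderson's analogues of abelian varieties \cite{Anderson}.

Let $K$ be a finite extension of the rational function field $\Fp(\theta)$, and let $A=\Fp[t]$. A $T$-module $E$ (of generic characteristic) is the group $\Ga^d$ with a ring homomorphism $\Phi:A\to\End_K(\Ga^d)$ such that $d\Phi_t-\theta$ is nilpotent. Modules over $\mathbb{F}_q[t]$ are included, since restricting the action to $A$ does not change the torsion. The other definitions are recalled in Section~\ref{general}. A \emph{torsion coset} is a translate of a connected algebraic subgroup of $E$, such that the torsion points are Zariski dense in this translate.

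\begin{thm}
\label{main}
Let $E$ be an abelian $T$-module over $K$, uniformizable at the infinite places of $K$. Let $S$ be a finite set of places of $K$, and let $D$ be an effective divisor on $E$ having a geometric component which is not a torsion coset. Then the torsion points of $E$ which are $S$-integral with respect to $D$ are not Zariski dense in $E$.
\end{thm}

There is no hypothesis on the reduction, the weights, the endomorphisms or the Galois representations of $E$. The theorem applies, for example, to tensor powers of the Carlitz module, and to products and tensor products of arbitrary Drinfeld modules. We deduce it from a logarithmic equidistribution theorem. Let $G_K=\Gal(\Ks/K)$, with its Haar probability measure $d\sigma$. A sequence in $E$ is \emph{generic} if each proper subvariety contains only finitely many of its terms.

\begin{thm}
\label{equi}
Let $E$ be as in Theorem~\ref{main}, let $P\in K[X_1,\dots,X_d]$ be nonzero, and let $v$ be a place of $K$, extended to $\Ks$.
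\begin{enumerate}
\item[(i)] For each $b>0$ there is $C_b$ such that for all torsion points $x$ with $P(x)\ne0$ and all $s\ge1$, the proportion of conjugates of $x$ with $\log|P(x^\sigma)|_v\le -s$ is at most $C_bs^{-b}$.
\item[(ii)] There is a real number $m_v(P)$ such that for every generic sequence $\{x_i\}$ of torsion points,
$$\lim_{i\to\infty}\int_{G_K}\log|P(x_i^\sigma)|_v\,d\sigma=m_v(P).$$
\end{enumerate}
\end{thm}

In place of linear forms in logarithms we use the next inequality.

\begin{thm}
\label{lower}
Let $E$, $P$ and $v$ be as in Theorem~\ref{equi}. There is $C>0$ such that if $a\in A$ has degree $n\ge3$, $\Phi_a(x)=0$ and $P(x)\neq0$, then
$$\log|P(x)|_v\ge-\exp\big((\log n)^C\big).$$
\end{thm}

The number $N=p^n$ plays the role of the order of a root of unity. Thus $|P(x)|_v\ge\exp(-N^{o(1)})$, which is the kind of bound that is missing in Myerson's problem.

The proof of Theorem~\ref{lower} shows that the hyperderivatives of $P(x)$ quickly span a large space. Taking combinations of them, we replace $P(x)$ by nonzero functions which are almost as small, and whose conjugates span smaller and smaller spaces. To reach Theorem~\ref{equi} we show that, as far as polynomials of degree at most $L$ can tell, any torsion point may be replaced by torsion points whose orders have degree at most $(\log L)^C$.

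Several ideas come from earlier work. The replacement just described starts from the approach to the Manin--Mumford conjecture of Hrushovski \cite{Hrushovski} and Pink--Roessler \cite{PR}. For that conjecture in our setting see \cite{Scanlon,Demangos,MM}; the last paper counts points on curves in order to bound Galois orbits, in a way close to our Step 3 in Section~\ref{prelim}. In Section~\ref{liouville} we adapt Ogg's gonality argument \cite{Ogg}, a theorem of Gruson (see \cite{Vasconcelos}), and Petridis's proof of Pl\"unnecke's inequality \cite{Petridis}, which was carried over to vector spaces by Lecouvey \cite{Lecouvey}. Translation by torsion points of the formal group, used in Section~\ref{final}, is familiar from work on the Bogomolov problem such as \cite{Galateau}. We prove the versions that we need.

The paper is organized as follows. Section~\ref{general} fixes the notation. In Section~\ref{prelim} we construct the torsion points of small order, and in Section~\ref{liouville} we prove Theorem~\ref{lower}. These two sections are independent of each other. Theorems~\ref{main} and~\ref{equi} are proved in Section~\ref{final}.

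\section{Generalities}
\label{general}

The letter $C$ denotes a large constant which depends only on the fixed data, and which may change at each occurrence. We write $K[X]_{\le L}$ for the polynomials on $E$ of degree at most $L$, and $k=\overline{\mathbb{F}}_p$.

\subsection{$T$-modules}
We refer to \cite{Anderson} and \cite[Chapter 5]{Goss}. Let $M\subset K[X]$ be the space of additive polynomials, with the operators $ty=y\circ\Phi_t$ and $\tau y=y^p$. The $T$-module $E$ is \emph{abelian} if $M$ is finitely generated over $K[t]$. Then $M$ has a basis $m=(m_1,\dots,m_r)$ over $K[t]$, and
\begin{equation}
\label{Theta}
\tau m=\Theta m,\qquad \det\Theta\in K^*\cdot(t-\theta)^d.
\end{equation}
For $a\neq0$ the map $\Phi_a$ is finite and \'etale, and its kernel $E[a]$ is isomorphic to $(A/a)^r$. Evaluation identifies $(M/aM)\otimes_K\Ks$ with $\Hom_{\Fp}(E[a],\Ks)$. The union of the $E[a]$ is denoted by $E_{\tor}$.

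The infinite places are the poles of $\theta$. We say that $E$ is \emph{uniformizable} at such a place $v$ if its $v$-adic exponential is surjective. All torsion points are then rational over the finite extension of $K_v$ generated by the periods. We use uniformizability only through the following consequence:
\begin{equation}
\label{U}
\text{the local degrees of $K(E_{\tor})/K$ at the infinite places are finite.}
\end{equation}
In particular, $K(E_{\tor})$ has a finite constant field. Property \eqref{U} is preserved by finite extensions of $K$, by products and by separable Weil restrictions.

\subsection{Places and heights}
We normalize the absolute values of $K$ so that the product formula holds, and we extend each of them to $\Kb$. For $w=(v,\sigma)$ with $\sigma\in G_K$, put $|\alpha|_w=|\alpha^\sigma|_v$. We write $\int dw$ for $\sum_v\int_{G_K}d\sigma$. Thus $\int\log|\alpha|_w\,dw=0$ for $\alpha\ne0$. The \emph{height} of a tuple $(\alpha_i)$ is $\int\log^+\max_i|\alpha_i|_w\,dw$. Heights of solutions of linear systems will be bounded by Cramer's rule.

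\subsection{Good reduction}
We always enlarge $S$ so that it contains the infinite places, and so that the following hold outside $S$. The map $\Phi_t$, the $m_j$, the matrix $\Theta$, and the expressions of the $X_i$ in the basis $m$ are integral. The reduction of $E$ is abelian, with basis $m$. Each $\Phi_a$ with $a\ne0$ is finite and flat.

Let $v$ be a place of $K$, or of a finite extension, which is not above $S$, and let $\fp$ be the prime of $A$ below it. Every $k$-point of the reduction is torsion and lifts to $E_{\tor}$. Hence $E_{\tor}$ is Zariski dense. The prime-to-$\fp$ torsion is unramified at $v$ and reduces injectively.

Let $\Pi_v\in A[Y]$ be the characteristic polynomial of $\tau^{\deg v}$ on the reduction of $M$. It is monic of degree $r$, and $\Pi_v(0)$ is a power of $\fp$ up to a unit, of degree $d\deg v$. If $\sigma_v$ is a Frobenius element at $v$, then $\Pi_v(\sigma_v)$ kills the prime-to-$\fp$ torsion. The reduction of $M$ is finitely generated over $\mathbb{F}_v[\tau^{\deg v}]$, so $t$ is integral over $k[\alpha]$ for each root $\alpha$ of $\Pi_v$. Therefore $|\alpha|>1$ at every place above $t=\infty$. It follows that the constant term of $\Pi_v$ has larger degree than its other coefficients, so that $\Pi_v$ is also monic in $t$, up to a unit.

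\subsection{The size of torsion points}

\begin{lemma}
\label{size}
The coordinates of torsion points are integral outside $S$, and bounded at the places of $S$. If $x\in E(\Kb)$ is not torsion, then the height of the tuple $((t^im_j)(x))_{i\le\ell,\,j\le r}$ grows at least exponentially with $\ell$.
\end{lemma}

\begin{proof}
Let $\mu_\ell(w)=\log^+\max_{i\le\ell,\,j}|(t^im_j)(x)|_w$ and $c=\deg_t\Theta$. By \eqref{Theta} we have $p\mu_\ell(w)\le\mu_{\ell+c}(w)+C_w$, with $C_w=0$ wherever $\Theta$ is integral. If $x$ is torsion, then $\mu_\ell(w)$ is eventually constant, hence at most $C_w/(p-1)$. Otherwise $\int\mu_\ell\,dw$ is unbounded by Northcott's theorem, and the same inequality makes it grow exponentially.
\end{proof}

For a polynomial $f$ we put $\|f\|_w=\sup_{x\in E_{\tor}}|f(x)|_w$. This norm is invariant under torsion translations, and outside $S$ it is the Gauss norm.

For $L\ge3$, let $\cA_L$ be the $K$-span of the products of at most $C\log L$ functions $t^im_j$ with $i\le C\log L$. By \eqref{Theta}, $X_l^{p^e}$ is a combination of the $t^im_j$ with $i\le C(e+1)$. Writing exponents in base $p$, we see that for suitable constants
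$$K[X]_{\le L}\subset\cA_L\subset K[X]_{\le L^C}.$$
Let $\cA_L^i$ be the span of the products of $i$ elements of $\cA_L$. After extension of scalars it is stable under translations. By Lemma~\ref{size}, it is spanned by polynomials $f$ with
\begin{equation}
\label{small}
\log\|f\|_w\le Ci\log L\ \text{ above }S,\qquad \log\|f\|_w\le0\ \text{ elsewhere.}
\end{equation}

\subsection{The action of inertia}
For a prime $\fp$ of $A$, let $I_\fp$ be the closed normal subgroup of $G_K$ generated by the inertia groups above $\fp$. Let $x_\fp$ be the $\fp$-primary component of $x\in E_{\tor}$.

\begin{lemma}
\label{inertia}
For all but finitely many $\fp$, no place of $S$ lies above $\fp$, the group $I_\fp$ fixes the prime-to-$\fp$ torsion, and for each $x\in E_{\tor}$ the point $x_\fp$ is a sum of points $\iota x-x$ with $\iota\in I_\fp$.
\end{lemma}

We call such primes \emph{admissible}.

\begin{proof}
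Only the last assertion needs proof. The group generated by the orbit $I_\fp x_\fp$, modulo the points $\iota x-x$, has trivial action. So it suffices to show that $E[\fp]$ has no trivial $I_\fp$-composition factor. If it has one, then by Clifford's theorem $I_\fp$ acts trivially on some irreducible $(A/\fp)[G_K]$-subquotient $W$. The character $\det W$ is tame and unramified outside $S$.

Fix places $v,v'\notin S$ above two different primes of $A$, which we may assume to differ from $\fp$. By class field theory there is $h\geq1$, independent of $\fp$, with
$$\det(\sigma_v|W)^{h\deg v'}=\det(\sigma_{v'}|W)^{h\deg v}.$$
Hence $\beta^{h\deg v'}\equiv\beta'^{\,h\deg v}$ modulo a prime above $\fp$, where $\beta$ and $\beta'$ are nonempty products of at most $r$ roots of $\Pi_v$ and of $\Pi_{v'}$. The two sides are different, because $\beta$ and $\beta'$ are coprime nonunits integral over $A$. There are finitely many pairs $(\beta,\beta')$, and so finitely many such $\fp$.
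\end{proof}

\subsection{$S$-integrality and torsion cosets}
A point $x$ is \emph{$S$-integral} with respect to $D$ if the closures of $x$ and $D$ in $\mathbb{P}^d$ over the ring of $S$-integers are disjoint. Suppose that $D$ is defined by a polynomial $P$ of Gauss norm $1$ outside $S$. By Lemma~\ref{size}, a torsion point $x$ is then $S$-integral exactly when $P(x)$ is an $S$-unit.

Some hypothesis on $D$ is needed in Theorem~\ref{main}: the torsion points of the Carlitz module whose order has two distinct prime factors are units. The next example explains why we do not require torsion cosets to come from submodules (compare \cite{Demangos}).

\begin{example}
Let $\phi_t=\theta+\tau$ be the Carlitz module. Let $t$ act on $\Ga^2$ by $(\phi_{t^p},\,\theta^p+\tau)$; this is a $T$-module with $\theta^p$ in the role of $\theta$. The subgroup $X_2=X_1^p$ contains infinitely many torsion points, but no nonconstant element of $A$ preserves it.
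\end{example}

\section{Preliminary results on torsion points}
\label{prelim}

For a set $\cZ\subset E_{\tor}$, let $J_L(\cZ)$ be the space of all $f\in K[X]_{\le L}$ which vanish on $\cZ$. The goal of this section is the following statement.

\begin{prop}
\label{low}
For each $x\in E_{\tor}$ and $L\ge3$, there is a set $\cZ$ of torsion points, whose orders have degree at most $(\log L)^C$, such that $J_L(\cZ)=J_L(x)$.
\end{prop}

The degree of an affine algebraic set is the sum of the degrees of its geometric components. We use B\'ezout's inequality in the form of \cite{Heintz}.

Let $v$ be a place of good reduction above $\fp$, and let $\psi$ be the endomorphism of $E^r$ given by the companion matrix of $\Pi_v$. It is an \'etale isogeny with $\fp$-primary kernel, given by polynomials of degree $\deg\psi\le p^{C\deg v}$. For a torsion point $x$ of order prime to $\fp$, put $\tilde x=(x,\sigma_vx,\dots,\sigma_v^{r-1}x)$. Then $\psi(\tilde x)=\sigma_v\tilde x$.

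\begin{lemma}
\label{invariant}
Let $\chi$ be a positive power of $\psi$.
\begin{enumerate}
\item[(a)] An irreducible subvariety $W\subset E^r_{\Kb}$ with $\chi(W)=W$ is a translate of an algebraic subgroup.
\item[(b)] Let $H$ be a connected subgroup with $\chi(H)=H$. If $2^i>(L\deg H\deg\chi)^C$, then a polynomial of degree at most $L$ which vanishes on $H\cap\ker\chi^i$ vanishes on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G'$ be a $\chi$-stable connected subquotient of $E^r$. We first show that an irreducible $W'\subset G'$ which $\chi$ maps birationally onto itself is a point.

Since $\Pi_v$ is monic in $t$, the additive functions on $E^r$, and hence those on $G'$, form a finitely generated $\Kb[\chi]$-module. Let $y$ be a vector of generators. Its $p$-th power is linear in $y,y\circ\chi,\dots,y\circ\chi^c$ for some $c$. The map $\chi$ induces an automorphism of the normalization of $W'$. Fix a normal compactification, and let $e_l\ge0$ be the largest pole order of $y\circ\chi^{-l}$ along its boundary divisors. Then $pe_l\le\max(e_l,\dots,e_{l-c})$, so $e_l=0$ for large $l$. Hence $y$ is constant on $W'$, and so are all the $y\circ\chi^i$. Thus $W'$ is a point.

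(a) Let $\Gamma$ be the reduced stabilizer of $W$. The induced isogeny of $E^r/\Gamma$ is \'etale. It is birational on $W/\Gamma$, because $W/\Gamma$ has trivial stabilizer. So $W/\Gamma$ is a point.

(b) Let $H_i=H\cap\ker\chi^i$, and suppose that $f$ vanishes on $H_i$ but not on $H$. The stabilizer $\Gamma$ in $H$ of $\{y\in H: f(y+H_i)=0\}$ is a proper subgroup containing $H_i$. It is cut out in $H$ by translates of $f$. As long as $\chi(\Gamma^0)\ne\Gamma^0$, replace $\Gamma$ by $\Gamma\cap\chi^{-1}\Gamma$, which has smaller dimension and still contains $H_i$. At the end $\deg\Gamma\le(L\deg H\deg\chi)^C$.

By the first paragraph, $\chi$ is not injective on $H/\Gamma^0$. So the kernel of $\chi^i$ on $H/\Gamma^0$ has at least $2^i$ points. This kernel is the image of $H_i$, and it lies in $\Gamma/\Gamma^0$. Hence $2^i\le\deg\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{low}]
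{\bf Step 1.} \emph{We may assume that $x_\fp=0$ for an admissible prime $\fp$ of norm at most $L^C$.}

Let $T_\gamma$ be translation by $\gamma$ on $\Kb[X]_{\le L}$, and let $\cD_\fq$ be the span of the operators $T_{\iota x-x}$ with $\iota\in I_\fq$. All these lie in a space of dimension $N\le L^C$. Take the first $LN+1$ admissible primes. Remove a set of at most $N$ of them whose spaces $\cD_\fq$ have the same sum as all the spaces present, and repeat this $L$ times. We obtain disjoint sets $\mathfrak{Q}_1,\dots,\mathfrak{Q}_L$ and a remaining prime $\fp$ with $\cD_\fp\subset\sum_{\fq\in\mathfrak{Q}_i}\cD_\fq$ for each $i$.

Any product of $L+1$ operators $T_\gamma-1$ is zero. So the algebra generated by $\cD_\fp$ is $\cD_\fp^L$, and it contains $T_{\pm x_\fp}$ by Lemma~\ref{inertia}. Therefore $T_{\pm x_\fp}$ are combinations of operators $T_\delta$, where $\delta=\sum_i(\iota_ix-x)$ with $\iota_i\in I_{\fq_i}$ and $\fq_i\in\mathfrak{Q}_i$. Put $x'=x-x_\fp$. The element $\iota_1\cdots\iota_L$ sends $x$ to $x+\delta$ and $x'$ to $x'+\delta$. Hence $J_L(x)=J_L(x')$, and we replace $x$ by $x'$.

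{\bf Step 2.} \emph{Let $V$ be the zero set of $J_L(x)$. There is a coset $Y=x+H\subset V$, of degree at most $L^C$ and with at most $L^C$ conjugates, such that $H$ is connected and its $\fp$-primary torsion is dense.}

Use $\psi$ for a place of $K$ above $\fp$. Let $W$ be a $K$-irreducible component of $V\times E^{r-1}$ through $\tilde x$. It also contains $\psi(\tilde x)=\sigma_v\tilde x$. As long as $\psi(W)\not\subset W$, replace $W$ by a $K$-irreducible component of $W\cap\psi^{-1}W$ through $\tilde x$. After at most $rd$ steps we have $\psi(W)=W$ and $\deg W\le L^C$. A geometric component through $\tilde x$ is stable under a power of $\psi$. By Lemma~\ref{invariant}, its first projection $Y$ has the required properties.

{\bf Step 3.} \emph{Choice of a second prime.}

Let $K'\subset K(E_{\tor})$ be the field of definition of $Y$, so that $[K':K]\le L^C$. The polynomials of degree at most $\deg Y$ vanishing on $Y$ determine $Y$, and they are found by interpolation at torsion points. By Lemma~\ref{size}, $K'$ is therefore generated by elements of height at most $L^C$, and so by a single such element. Hence the genus of $K'$ and the degree of its discriminant over $K$ are at most $L^C$. Its constant field is bounded by \eqref{U}. Weil's bound for curves now gives a place $v'$ of $K'$ of norm at most $L^C$, above an admissible prime $\fq\neq\fp$ over which $K'/K$ is unramified.

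The group $I_\fq$ preserves $Y$, so $x_\fq\in H$ by Lemma~\ref{inertia}. Thus $x-x_\fq\in Y$. By Step 2, the torsion points of order prime to $\fq$ are dense in $Y$.

{\bf Step 4.} \emph{Points of small order on $Y$.}

Now use $\psi$ for $v'$. Let $U_0=Y\times E^{r-1}$ and $U_{i+1}=U_i\cap\psi^{-1}U_i$. These are cosets of algebraic subgroups. They contain $\tilde y$ for every torsion point $y\in Y$ of order prime to $\fq$. The degree can increase only when the dimension drops. So the sequence stabilizes at a coset $U$ of degree at most $L^C$ with $\psi(U)\subset U$. Each component of $U$ projects onto $Y$.

The components of $U$ form an affine space over $\Fp$ of dimension $e\le C\log L$, on which $\psi$ acts affinely. Such a map has a periodic point of period $h\le p(e+1)$. Indeed, it is the product of a map with a fixed point and a unipotent map. So some component $U'$ is stable under $\chi=\psi^h$; let $H'$ be the corresponding subgroup.

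The element $\det(\chi-1)\in A$ is nonzero, of degree at most $C(\log L)^2$. So $\chi-1$ is surjective on $H'$, and $\chi$ has a fixed point $u\in U'$, which is killed by $\det(\chi-1)$. Let $\cZ$ be the first projection of $u+(H'\cap\ker\chi^i)$, where $i=\lceil C(\log L)^2\rceil$. The orders of its points have degree at most $C(\log L)^4$. By Lemma~\ref{invariant}(b) we have $J_L(\cZ)=J_L(Y)$. Finally $J_L(Y)=J_L(x)$, because $x\in Y\subset V$.
\end{proof}

\section{A lower bound at torsion points}
\label{liouville}

In this section we prove Theorem~\ref{lower}. Replacing $a$ by a multiple, we may assume that $n$ is large.

\subsection{Reductions}
We may assume that $P$ is homogeneous, of degree $\kappa\geq1$. Indeed, after extending $K$ there is a rational torsion point $x_0$ with a nonzero coordinate. We pass to $(x,x_0)\in E\times E$ and homogenize with this coordinate.

Write $\theta=z^{p^e}$ with $K/\Fp(z)$ separable. The Weil restriction of $E$ to $\Fp(z)$ becomes the product of the conjugates of $E$ over $\Ks$. The trace of a linear form $y$ takes the value $y(x)$ at $(x,0,\dots,0)$. So we may also assume that $K=\Fp(z)$. After scaling the basis $m$, the matrix $\Theta$ has entries in $\Fp[t,z]$.

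Choose points $z_0,\dots,z_\kappa\in k$ of good reduction which lie above distinct primes of $A$, and a power $q$ of $p$ with all $z_l\in\mathbb{F}_q$. Write $m^q=\Theta_q(t,z)m$, and put
$$\Omega=\Theta_q(T_1,z)\otimes\dots\otimes\Theta_q(T_\kappa,z),\qquad\Delta=\det\Omega.$$
Then $\Delta$ is the product of a polynomial in $z$ and of factors $T_i-z^{p^{e'}}$. For each $\zeta\in k^\kappa$ there is $l$ with $\Delta(\zeta,z_l)\ne0$. The superscript $[j]$ denotes the substitution $z\mapsto z^{q^j}$, which fixes $k$ and the $T_i$. We set $\Omega_j=\Omega^{[j-1]}\cdots\Omega^{[1]}\Omega$ and $\Delta_j=\det\Omega_j$.

Let $B=k[T_1,\dots,T_\kappa]/(a(T_1),\dots,a(T_\kappa))$. In $B[z]$, the factor $T_i-z^{p^{e'}}$ divides $a(z^{p^{e'}})$. So there is a nonzero $\delta\in\Fp[z]$ of degree at most $Cn$ such that $\delta\Omega^{-1}$ has entries in $B[z]$, of degree at most $Cn$.

Let $F=k(z)$, $G=\Gal(\Ks/F)$ and $\T=k\otimes_{\Fp}E[a]^{\otimes\kappa}$. Then $\T$ is a $B[G]$-module, free of rank $r^\kappa$ over $B$. Let $R\subset\End_k(\T)$ be the $k$-span of the image of $G$, and let $R'=BR$. Filtering $B$ by ideals, we see that the simple $R$-modules have dimension at most $r^\kappa$.

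Let $\bfm$ be the vector of the maps $m_{j_1}\otimes\dots\otimes m_{j_\kappa}:\T\to\Ks$. They are $G$-equivariant, and their multiples by the monomial basis of $B$ form a $\Ks$-basis of $\Hom_k(\T,\Ks)$. If $\bfm^{(j)}$ is obtained by raising their values on $E[a]^{\otimes\kappa}$ to the power $q^j$, then
\begin{equation}
\label{frob}
\bfm^{(j)}=\Omega_j\bfm.
\end{equation}

Let $\partial^{(i)}$ be the hyperderivatives of $\Ks$ with respect to $z$. For a $k$-space $V\subset\Ks$ with basis $y_1,\dots,y_s$, let $r_V(Q)$ be the rank of the matrix $(\partial^{(i)}y_b)_{i<Q,\,b\le s}$. The following estimate is the heart of the proof. We prove it in Subsection~\ref{series}.

\begin{prop}
\label{rank}
Let $N$ be an $R'$-module with at most $(\dim\T)^2$ generators, and let $e:N\to\Ks$ be $k$-linear and $G$-equivariant. Suppose that $V=e(N)$ has a basis of height at most $H$, where $H\ge1$. Let $N^\flat$ be the largest $R'$-submodule of $\ker e$. Then
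$$\dim(N/N^\flat)\le(\log n)^C\,r_V(Q)\qquad\text{for }Q\ge H\exp(C(\log n)^2).$$
\end{prop}

\subsection{Proof of Theorem~\ref{lower}}
The conjugates of $P(x)$ span a module over $R$, but not in general over $R'$. The next lemma bridges the gap.

\begin{lemma}
\label{gruson}
Let $V$ be an $R$-module. Put $V^0=0$, and let $V^{i+1}/V^i$ be the sum of the images of all $R$-linear maps $R'\to V/V^i$. Then $V^h=V$ for some $h\le(\log n)^C$.
\end{lemma}

\begin{proof}
Let $I$ be a maximal two-sided ideal of $R$, with $R/I=\End_k(N_0)$. Then $R'/IR'=\End_k(N_0)\otimes B'$ for a quotient $B'$ of $B$. By the normal basis theorem, there is an equivariant embedding $e_0:N_0\to\Ks$. Apply Proposition~\ref{rank} to $N=N_0\otimes\Hom_k(B',k)$ and $e(y\otimes\lambda)=\lambda(1)e_0(y)$. Here $N^\flat=0$, so $\dim B'\le(\log n)^C$. Thus $h\le(\log n)^C$ general elements $b_1,\dots,b_h$ of $B$ span every $B'$. By Nakayama's lemma, $R'=\sum_cRb_c$.

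Call $(u_c)\in R^h$ a \emph{relation} if $\sum u_cb_c=0$. Since the $b_c$ are central, the relations form a bimodule. For a square matrix over $R$, put $\det(u_{ic})=\sum_\pi\operatorname{sgn}(\pi)u_{1\pi(1)}u_{2\pi(2)}\cdots$. Let $\mathfrak{f}_s$ be the additive span of the $s\times s$ minors of matrices whose rows are relations. These are two-sided ideals, with $R=\mathfrak{f}_0\supset\mathfrak{f}_1\supset\cdots$. The determinant is alternating in the columns, and linear in each column over central elements. So Cramer's rule gives $\mathfrak{f}_hb_c=0$ for all $c$, whence $\mathfrak{f}_h=0$.

Take $s<h$ relations and $s+1$ columns. Let $\mu_c$ be the signed $s\times s$ minors, with $\mu_c=0$ for the other columns. For every relation $(u_c)$, the sum $\sum u_c\mu_c$ lies in $\mathfrak{f}_{s+1}$. So for each $y\in V$, the rule $\sum u_cb_c\mapsto\sum u_c\mu_cy$ defines an $R$-linear map $R'\to\mathfrak{f}_sV/\mathfrak{f}_{s+1}V$. The images of these maps generate the target. By induction $\mathfrak{f}_{h-i}V\subset V^i$.
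\end{proof}

For $H\ge1$, let $\cN_H$ be the $k$-span of the elements $z^iy$, where $i\le H$ and $y$ is a value of an entry of $\bfm$. It is an $R$-module, and any tuple of its elements has height at most $CH$. Let $Q=q^j$ and $i<Q$. The operator $\partial^{(i)}$ is linear over $Q$-th powers. So \eqref{frob} gives $\partial^{(i)}(z^l\bfm)=\partial^{(i)}(z^l\Omega_j^{-1})\Omega_j\bfm$, and
\begin{equation}
\label{derivative}
\delta^Q\partial^{(i)}\cN_H\subset\cN_{H+CnQ}.
\end{equation}
Below, $Q$ and $Q'$ are powers of $q$. Also, $k_f$ is the field with $p^f$ elements, and it is assumed to contain the constant field of $K(E_{\tor})$.

\begin{lemma}
\label{local}
Let $0\neq y\in\cN_H$ and $V=k[G]y$.
\begin{enumerate}
\item[(a)] For all $i$ we have $|\partial^{(i)}y|_v\le e^{Cni}|y|_v$.
\item[(b)] If $Q\ge H$ and $r_V(Q)=\dim V$, then $\log|y|_v\ge-n^CQ$.
\item[(c)] Let $y\in k_fK(E[a])$. If $Q\ge H$ and $r_V(Q)<\dim V$, then $r_V(Q')>r_V(Q)$ for $Q'\ge fn^CQ$.
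\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\dim V\le\dim R\le n^C$.

(a) By \eqref{derivative}, the Taylor series of the values of $\bfm$ converge on a disc $|\epsilon|_v\le e^{-Cn}$. Hence so does $y(\epsilon)=\sum_i\partial^{(i)}y\,\epsilon^i$. We may assume that $z+\epsilon\notin k$ on this disc. The series $y(\epsilon)$ satisfies a polynomial equation over $k[z+\epsilon]$ with nonzero constant term, so it has no zero on the disc. Its constant term therefore dominates.

(b) Take a basis of $V$ consisting of $y$ and some of its conjugates, and a nonzero maximal minor $\mu$ of $(\partial^{(i)}y_b)_{i<Q}$. The group $G$ acts on $\mu$ by a character, so a power of $\mu$ lies in $F$. By \eqref{derivative} the height of $\mu$ is at most $n^CQ$, and hence $\log|\mu|_v\ge-n^CQ$. On the other hand, (a) and \eqref{derivative} give $\log|\mu|_v\le\log|y|_v+n^CQ$.

(c) Use the same basis. If the ranks are equal, the row space of the matrix is stable under all $\partial^{(i)}$ with $i<Q'$. The entries of its reduced echelon form are then $Q'$-th powers in $k_fK(E[a])$, of height at most $n^CQ$. They are not all constant, since the $y_b$ are independent over $k$. So $k_fK(E[a])$ has a nonconstant element of height at most $n^CQ/Q'$. Taking a symmetric function of its conjugates, we get a nonconstant element of $K(E[a])$ of height at most $fn^CQ/Q'$.

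By \eqref{U}, the field $K(E[a])$ has at least $[K(E[a]):K]/C$ places of bounded degree. A function takes boundedly many values at these places. So every nonconstant function has degree at least $[K(E[a]):K]/C$, that is, height at least $1/C$. This bounds $Q'$ as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We modify $y=P(x)$ in rounds. At the start of each round we have a nonzero $y\in\cN_H\cap k_fK(E[a])$ and a filtration of $V=k[G]y$ by submodules defined over $k_f$. Each graded piece is a quotient of a sum of copies of $R'$. Initially $H,f\le C$ and the filtration is that of Lemma~\ref{gruson}; it is defined over $k_f$ because it is canonical.

Let $\lambda=(\log n)^C$ be the factor in Proposition~\ref{rank}. Let $V_1$ be the first nonzero term of the filtration, and $s=\dim V_1$. We choose $Q\ge H$ and a submodule $V'\subset V_1$ with $\dim V'<r_V(Q)$, as follows.

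{\bf Case 1.} Assume $s\le4\lambda r^\kappa$. By Lemma~\ref{local}(c), there is $Q\le H(fn^C)^s$ with $r_V(Q)\ge\min(s+1,\dim V)$. If $r_V(Q)=\dim V$, we stop. Otherwise we take $V'=V_1$.

{\bf Case 2.} Assume $s>4\lambda r^\kappa$. Apply Proposition~\ref{rank} to a surjection $(R')^s\to V_1$. It gives $Q\le H\exp(C(\log n)^2)$ with $r_V(Q)\ge s/\lambda$. The composition factors of $V_1$ have dimension at most $r^\kappa$, so we may choose $V'$ with $s/(2\lambda)\le\dim V'<s/\lambda$. To do so, take a composition series over $k_f$ and refine just one step, over the field of endomorphisms of that step. After multiplying $f$ by at most $n^C$, the module $V'$ is defined over $k_f$.

Since $r_{V'}(Q)<r_V(Q)$, some operator $\cL=\sum_{i<Q}c_i\partial^{(i)}$ kills $V'$ but not $V$. The space of the vectors $(c_i)$ which kill $V'$ is stable under $\Gal(\Ks/k_f(z))$. We take $(c_i)$ in the basis of this space given by reducing the system to echelon form. It is then defined over $k_f(z)$, has at most $\dim V'+1$ nonzero entries, and has height at most $n^CQ$. Scale it so that $c_i\in\delta^Qk_f[z]$ and $\deg c_i\le n^CQ$.

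The operator $\cL$ commutes with $G$, so $\cL y\ne0$. By \eqref{derivative} and Lemma~\ref{local}(a),
$$\cL y\in\cN_{n^CQ},\qquad\log|\cL y|_v\le\log|y|_v+n^CQ.$$
We start the next round with $\cL y$ and the image of the filtration.

Each round either removes the first graded piece, or multiplies its dimension by at most $1-1/(2\lambda)$. So the process stops after at most $(\log n)^C$ rounds. Therefore $\log f$, and then $\log H$ and $\log Q$, remain below $(\log n)^C$. Lemma~\ref{local}(b), applied to the last $y$, finishes the proof.
\end{proof}

\subsection{Power series}
\label{series}
It remains to prove Proposition~\ref{rank}. Fix $l\le\kappa$, and put
$$\pi=z-z_l,\qquad\Lambda=k[T_1,\dots,T_\kappa,1/\Delta(T,z_l)].$$
Note that $\pi^{[1]}=\pi^q$. Let $\cP_j\subset\Lambda$ be the span of the monomials of degree at most $j$ in the $\kappa+1$ generators. The limit $\Psi=\lim_j\Omega_j^{-1}\Omega(T,z_l)^j$ is an invertible matrix over $\Lambda[[\pi]]$. The column $\bfs_0$ of its entries satisfies
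$$\bfs_0^{[1]}=\widetilde\Omega\,\bfs_0,\qquad\widetilde\Omega=\Omega\otimes{}^t\Omega(T,z_l)^{-1}.$$
Both $\widetilde\Omega$ and $\Delta\widetilde\Omega^{-1}$ have entries in $\Lambda[\pi]$.

Let $\cM$ be a $\Lambda$-module of dimension at most $n^C$, killed by the $a(T_i)$. Let $\cS_H\subset\cM[[\pi]]$ consist of the series $u\bfs_0$, where $u$ is a row over $\cM[\pi]$ of degree at most $H$. For a set $W$ of series, let $Y_Q(W)\subset\cM$ be the $k$-span of their coefficients of order less than $Q$.

\begin{prop}
\label{coefficients}
If $f\in\cS_H$, where $H\ge1$, and $Q\ge H\exp(C(\log n)^2)$, then
$$\dim\Lambda Y_\infty(f)\le(\log n)^C\dim Y_Q(f).$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{rank}]
We may assume that $N$ is free over $R'$, and so a submodule of a sum of at most $n^C$ copies of $\T$. Then $e$ is the restriction of a $\Ks$-combination of $B$-multiples of the entries of $\bfm$ on these copies. The linear system for the coefficients is stable under $G$. So it has a solution over $F$, of height at most $n^CH$. We multiply $e$ by a common denominator, which does not change $r_V$.

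Idempotents of $B$ defined over $\mathbb{F}_q$ give a decomposition $\T=\bigoplus_l\T_l$, with $\Delta(T,z_l)$ invertible on $\T_l$. Decompose $N$ in the same way, and choose $l$ for which $N_l/N_l^\flat$ is largest. Embed $\Ks$ in an algebraic closure of $k((\pi))$.

On $\T_l$ the system \eqref{frob} is finite \'etale over $k[[\pi]]$, so $\bfm$ takes values in $k[[\pi]]$ there. Also $\Omega_j\bfm$ is constant modulo $\pi^{q^j}$ for all $j$, and so $\Psi^{-1}\bfm$ is constant. Hence the restriction of $e$ to $N_l$ is a series $f\in\cS_{n^CH}$, for $\cM=\Hom_k(N_l,k)$. The module $\Lambda Y_\infty(f)$ is dual to $N_l/N_l^\flat$. Setting $\pi=0$ in the matrix of hyperderivatives gives $\dim Y_Q(f)\le r_V(Q)$. Now apply Proposition~\ref{coefficients}.
\end{proof}

Each $f\in\cM((\pi))$ can be written uniquely as $\sum_{b<q^j}\pi^bf_b^{[j]}$. We call the $f_b$ its \emph{sections of depth $j$}. Let $\rho_j(W)$ be the dimension of the $F$-span of the sections of depth $j$ of all $f\in W$. It depends only on $FW$, and it is nondecreasing in $j$. For power series, setting $\pi=0$ shows that
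\begin{equation}
\label{specialize}
\dim Y_{q^j}(W)\le\rho_j(W).
\end{equation}
From now on, $j$ is the least integer with $q^j\ge n^2$. Thus $\dim\cP_{Cj}\le(\log n)^C$.

\begin{lemma}
\label{one}
Fix $c_0$. For each $k$-subspace $W\subset\cS_{c_0}$, there is a subspace $U\subset\cP_CY_C(W)$ with $\dim U\ge\dim W/C$ and
$$\dim k[T_i]U\le(\log n)^C\rho_j(W)\qquad(1\le i\le\kappa).$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{coefficients}]
Put $Y^+=\cP_{Cj}Y_Q(f)$. It suffices to show that if $f\ne0$, then some nonzero submodule $\cM'\subset\cM$ satisfies
\begin{equation}
\label{dense}
\dim\cM'\le(\log n)^C\dim(\cM'\cap Y^+).
\end{equation}
Indeed, take a maximal such $\cM'$. Applying the assertion to $\cM/\cM'$, with the same constants, shows that $f$ vanishes modulo $\cM'$. So $\Lambda Y_\infty(f)\subset\cM'$, and the proposition follows.

We have $1\le\rho_h(f)\le n^C$ for all $h$, because the sections stay in $(\cM\otimes F)\bfs_0$. Hence there is $h$ with
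$$H\le q^h\le H\exp(C(\log n)^2),\qquad\rho_{h+2j}(f)\le2\rho_h(f).$$
Let $f_b$ be the sections of $f$ of depth $h$. Since $\delta^{[h]}=\delta^{q^h}$ clears the denominators of $\Omega_h^{-1}$, we have $\delta f_b\in\cS_{Cn}$. Let $W$ be the $k$-span of the sections of depth $j$ of all the series $\Delta_j\delta f_b$. Then $W\subset\cS_{c_0}$ for a fixed $c_0$. As $\Delta_j$ is a unit of $\Lambda[[\pi]]$ lying in $\cP_{Cj}[\pi]$, we get
$$\dim W\ge\rho_h(f),\qquad\rho_j(W)\le\dim\cP_{Cj}\cdot\rho_{h+2j}(f),\qquad\cP_CY_C(W)\subset Y^+.$$
Let $\mathcal{T}=\sum_ik[T_i]\subset\End(\cM)$. Lemma~\ref{one} gives a nonzero $U\subset Y^+$ with $\dim\mathcal{T}U\le(\log n)^C\dim U$.

Replace $U$ by a nonzero subspace which minimizes the ratio $\lambda=\dim\mathcal{T}U/\dim U$. The function $\eta(U')=\dim\mathcal{T}U'-\lambda\dim U'$ is submodular. If $c\in\Lambda$ is invertible on $\cM$, then $\eta$ vanishes on $cU$ and is nonnegative on its subspaces. Thus for every subspace $U'$,
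$$\eta(U'+cU)\le\eta(U')+\eta(cU)-\eta(U'\cap cU)\le\eta(U').$$
Each power $\mathcal{T}^i$ is spanned by such elements $c$, so $\eta(\mathcal{T}^iU)\le0$. Therefore $\cM'=\Lambda U=\mathcal{T}^\kappa U$ has dimension at most $\lambda^\kappa\dim U$. This proves \eqref{dense}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{one}]
All the objects constructed over $\Lambda$ in this proof are independent of $a$ and $\cM$.

{\bf Step 1.} \emph{Reduction to one coefficient.}

View $\Xi=(\pi^i\bfs_0)_{i\le c_0}$ as a series with coefficients in a free $\Lambda$-module, and let $\cW$ be the submodule generated by its coefficients. Each $f\in\cS_{c_0}$ equals $\varphi_f(\Xi)$ for a unique $\varphi_f\in\Hom_\Lambda(\cW,\cM)$. For $\xi\in\cW$ put $W(\xi)=\{\varphi_f(\xi):f\in W\}$. For fixed $\xi$, this lies in $\cP_CY_C(W)$.

We will show that each nonzero quotient $\cW'$ of $\cW$ contains some $\xi\ne0$ such that
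\begin{equation}
\label{xi}
\dim k[T_i]W(\xi)\le(\log n)^C\rho_j(W)
\end{equation}
for all $i$, whenever the maps $\varphi_f$ with $f\in W$ factor through $\cW'$. This suffices. Since $\cW$ is Noetherian, we then get a finite chain $0=\cW_0\subset\cW_1\subset\dots\subset\cW$, with $\cW_{h+1}=\cW_h+\Lambda\xi_h$ and with $\xi_h$ satisfying \eqref{xi} for $\cW/\cW_h$. Let $W_h=\{f\in W:\varphi_f(\cW_h)=0\}$. The dimensions of the spaces $W_h(\xi_h)$ add up to $\dim W$, and we take the largest of them as $U$.

{\bf Step 2.} \emph{A system over a domain.}

Choose $\lambda\in\Lambda$ with $\lambda\cW'\ne0$ such that the annihilator $\mathfrak{P}$ of $\lambda\cW'$ is as large as possible. It is prime. Let $\Lambda'=\Lambda/\mathfrak{P}$, with fraction field $\KK$. Multiplying $\lambda$ by an element outside $\mathfrak{P}$, we may assume that $\lambda\cW'$ has full rank in a nonzero free $\Lambda'$-module $\cE\subset\cW'$.

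The coordinates of $\lambda\Xi\in\cE[[\pi]]$ are the images of $\Xi$ under certain maps $\cW\to\Lambda'$. Extend these maps to the ambient free module, with values in the injective hull of $\Lambda'$ over $\Lambda$. Let $\mathcal{I}$ be the sum of $\Lambda'$ and their images. It is finitely generated and killed by a power of $\mathfrak{P}$. Let $\cS'$ be the set of those series $u\bfs_0$, with $u$ a row over $\mathcal{I}[\pi]$, which lie in $\Lambda'[[\pi]]$. It is a finitely generated $\Lambda'[\pi]$-module containing the coordinates of $\lambda\Xi$. It also contains $f^{[1]}$ and the sections of depth $1$ of $\Delta f$, for each $f\in\cS'$.

Let $\bfs_1$ be a column of generators of $\cS'$, and let $\bfs$ be a $\KK[\pi]$-basis of $\cS'\otimes\KK$ contained in $\cS'$. There are matrices $A_i$ over $\Lambda'[\pi]$ and a nonzero $g\in\Lambda'$ with
$$\bfs_1^{[1]}=A_1\bfs_1,\qquad\Delta\bfs_1=A_2\bfs_1^{[1]},\qquad\bfs=A_3\bfs_1,\qquad g\bfs_1=A_4\bfs.$$
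Hence $\bfs=\Gamma_h\bfs^{[h]}$ for invertible matrices $\Gamma_h$ over $\KK(\pi)$. Moreover, for $h\ge1$,
\begin{equation}
\label{Gamma}
g\Gamma_h^{-1}\text{ and }g\Delta_h\Gamma_h\text{ have entries in }\cP_{Ch}[\pi],\text{ of degree at most }c_1q^h,
\end{equation}
with $c_1$ fixed. The entries of the $\pi^i\bfs$ with $i\le c_1$ are independent over $\KK$. We may assume that $g$ is divisible by a nonzero maximal minor of their matrix of coefficients.

Let $\cM_0\subset\cM$ be the submodule killed by $\mathfrak{P}$. We claim that
\begin{equation}
\label{kernel}
\text{if $u'$ is a row over $\cM_0\otimes F$ and $u'\bfs=0$, then $g^3u'=0$.}
\end{equation}
We may assume that $u'$ is polynomial, of degree less than $q^h$. The sections of depth $h$ of $u'(g\Delta_h\Gamma_h)$ are relations of degree at most $c_1$, so $g$ kills them. Multiplying by $g\Gamma_h^{-1}$ gives $g^3\Delta_hu'=0$, which proves \eqref{kernel}.

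Replacing $\lambda$ by a multiple, write $\lambda\Xi=u\bfs$ with $u$ a row over $\cE[\pi]$. For $f\in W$ we have $g\lambda f=\varphi_f(u\,g\Gamma_j)\,\bfs^{[j]}$. By \eqref{kernel}, the sections of depth $j$ of the rows $g^3\varphi_f(u\,g\Gamma_j)$ span an $F$-space of dimension at most $\rho_j(W)$. Now use \eqref{specialize}, \eqref{Gamma} and $\Gamma_h=\Gamma_j(\Gamma_{j-h}^{-1})^{[h]}$. For $h<j$ we obtain
\begin{equation}
\label{entries}
\dim Y_{n^2}\big(\text{entries of }\varphi_f(g^5u\Gamma_h),\ f\in W\big)\le(\log n)^C\rho_j(W).
\end{equation}

The elements $\xi\in\cE$ which satisfy \eqref{xi} for a given $i$, with a constant depending on $\xi$, form a submodule. It suffices to show that this submodule has full rank for each $i$, say for $i=1$. If $T_1$ is constant in $\KK$, this follows from \eqref{specialize}. So assume that $T_1$ is not constant. Let $\Sigma\subset\overline{\KK}$ consist of the elements $T_i^{p^b}$ with $b\in\mathbb{Z}$, where $T_i$ runs over the variables which are nonconstant and algebraic over $k(T_1)$.

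{\bf Step 3.} \emph{For each nonzero row $u'$ over $\KK[\pi]$, some $u'\Gamma_h$ has a pole at a point $z\in\Sigma$.}

By a \emph{difference module} we mean a finite-dimensional $\KK(z)$-space with a $[1]$-semilinear operator whose matrix is invertible. Choose positive weights on $\Sigma$ with $\mathrm{wt}(\zeta^p)=p\,\mathrm{wt}(\zeta)$. For a difference module, put
$$\omega=\sum_{\zeta\in\Sigma}\mathrm{wt}(\zeta)\ord_\zeta(\text{determinant of the operator}).$$
This does not depend on the basis, since $\ord_\zeta f^{[1]}=q\ord_{\zeta^q}f$. It is additive in exact sequences.

Suppose that the assertion fails. Let $\cO\subset\KK(z)$ be the ring of functions regular on $\Sigma$, and let $\cL_h$ be the $\cO$-span of $\bfs^{[h]}$. Then $0\ne u'\bfs\in\cL=\bigcap_h\cL_h$. The ring $\cO$ is free of finite rank over $\cO^{[1]}$, so this base change commutes with intersections. Hence $\cL=\cO\cL^{[1]}$. As $\cL$ is free over $\cO$, it spans a nonzero difference submodule of $\cS'\otimes\KK(z)$ with $\omega=0$.

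Filtering $\mathcal{I}_{\mathfrak{P}}$ with quotients $\KK$, we see that each composition factor of $\cS'\otimes\KK(z)$ is a subquotient of the difference module with matrix $\widetilde\Omega$. It remains to show that every nonzero such subquotient has $\omega>0$.

In an adapted $\KK[z]$-basis, the subquotient is a diagonal block of a block triangular form of $\widetilde\Omega$. Its determinant divides a power of $\Delta$. If $\omega=0$, this determinant is $\gamma\prod_\zeta(z-\zeta)$, where $\gamma\in\KK^*$ and each root $\zeta$ is either in $k$ or transcendental over $k(T_1)$. Let $z_*\in k$ define a place $v_*$ of large degree, and choose $h\geq1$ with $z_*^{q^h}=z_*$. Specialize $\widetilde\Omega^{[h-1]}\cdots\widetilde\Omega$ at $z=z_*$. The determinant of our block becomes
\begin{equation}
\label{block}
\gamma^h\prod_{b<h}\prod_\zeta\big(z_*^{q^b}-\zeta\big).
\end{equation}
It is also a nonempty product of eigenvalues $\beta^h\alpha_1\cdots\alpha_\kappa$. Here $\beta$ is an eigenvalue of $\Omega(T,z_l)^{-1}$, and $\alpha_i$ is a positive power of a root of $\Pi_{v_*}$ with $t=T_i$.

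Take one of the $\alpha_1$ which occur. It is nonconstant, so it vanishes at some valuation of $\overline{k(T_1)}$. At this valuation $T_1$ reduces to a root $c$ of $\Pi_{v_*}(0)$. Extend the valuation by the Gauss rule to a fixed transcendence basis of $\KK$ over $k(T_1)$, and then to $\overline{\KK}$. For all but finitely many $c$, a given element of $\overline{\KK}^*$ is a unit for every such extension, and it has nonconstant residue if it is transcendental over $k(T_1)$. (Specialize at $T_1=c$ an algebraic relation between that element and the basis.) So if $\deg v_*$ is large, then \eqref{block} and the $\beta$ are units, and the $T_i$ are integral. Then all $\alpha_i$ are integral, while $\alpha_1$ is not a unit. This is a contradiction.

{\bf Step 4.} \emph{Conclusion.}

Let $\zeta\in\Sigma$ be a pole of an entry $\phi$ of some $u\Gamma_h$. It is a zero of $\Delta_h$, and so a $p$-power root of some $T_i$. For a large power $Q_0$ of $p$, the element $\vartheta=(\zeta-z_l)^{-Q_0}$ is a unit of $\Lambda'$. The polar part of $\phi$ at $\zeta$ has the form
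$$\frac{\sum_{b<Q_0}\xi_b\pi^b}{1-\vartheta\pi^{Q_0}}=\sum_{\nu\ge0}\sum_{b<Q_0}\vartheta^\nu\xi_b\pi^{\nu Q_0+b},\qquad\xi_b\in\cE\otimes\KK.$$
Up to a polynomial, it is a $\KK[\pi]$-multiple of $\phi$. So there are fixed $g'\ne0$ and $\nu_0$ such that, for $\nu\ge\nu_0$, each $\vartheta^\nu g'\xi_b$ is a $\cP_C$-combination of coefficients of $g^5\phi$ of order at most $C\nu$.

On $\cM_0$ the operator $\vartheta$ is invertible and is a polynomial in $T_i$. Hence its powers with $\nu_0\le\nu\le\nu_0+n$ span $k[\vartheta]$. By \eqref{entries},
$$\dim k[\vartheta]W(g'\xi_b)\le(\log n)^C\rho_j(W).$$
The nonconstant elements $\vartheta$ and $T_1$ satisfy an irreducible relation, which remains nontrivial when $\vartheta$ is specialized. By Nakayama's lemma, the image of $k[\vartheta,T_1]$ in $\End(\cM_0)$ is generated over $k[\vartheta]$ by boundedly many powers of $T_1$. So $g'\xi_b$ satisfies \eqref{xi} for $T_1$.

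Finally, the vectors $\xi_b$ obtained from all such poles span $\cE\otimes\KK$. Otherwise some nonzero linear form kills all of them. It sends $u$ to a nonzero row $u'$, since the coefficients of $\lambda\Xi$ span $\cE\otimes\KK$. This row contradicts Step 3.
\end{proof}

\section{Ih's Conjecture for $T$-modules}
\label{final}

We first derive Theorem~\ref{main} from Theorem~\ref{equi}. Assume that the $S$-integral torsion points are Zariski dense, and let $Z$ be a geometric component of $D$. We must show that $Z$ is a torsion coset. After enlarging $K$ and $S$, it is defined by an absolutely irreducible polynomial $P$ with $S$-integral coefficients, and $P$ takes $S$-unit values on a generic sequence of torsion points.

Let $H$ be the reduced stabilizer of $Z$, and let $E_0$ be the identity component of $\bigcap_{b\in A}\Phi_b^{-1}H$. Both $E_0$ and $E/E_0$ are abelian $T$-modules over a finite extension of $K$. Since $E_0$ is divisible, $E_{\tor}$ maps onto the torsion of $E/E_0$, and so \eqref{U} holds for $E/E_0$. The polynomial $P$ descends to $E/E_0$, and torsion is dense in $E_0$. So we may assume that $E_0=0$.

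By the product formula and Theorem~\ref{equi}(ii), we have $\sum_{v\in S}m_v(P)=0$. Using both again, we find that for \emph{every} generic sequence $\{x_i\}$ of torsion points,
\begin{equation}
\label{unit}
\lim_{i\to\infty}\int_{w\nmid S}\log|P(x_i)|_w\,dw=0.
\end{equation}
The next lemma says that, as a result, there are no very small functions on $Z$.

\begin{lemma}
\label{nosmall}
Let $K'/K$ be a finite Galois extension, and let $g_1,\dots,g_s\in K'[X]_{\le L}$ be linearly independent modulo $P$. For each place $w$ of $K'$, let $g_{1,w},\dots,g_{s,w}\in K'[X]_{\le L}$ be obtained from them, modulo $P$, by a matrix of determinant $1$. Assume that $\prod_b\|g_{b,w}\|_w\le1$ for almost all $w$. Then for each $\epsilon>0$,
$$\int\sum_b\log\|g_{b,w}\|_w\,dw\ge-C_\epsilon sL^\epsilon,$$
where $C_\epsilon$ depends only on $E$, $P$, $S$ and $\epsilon$. The same holds for every torsion translate of $P$ defined over $K'$.
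\end{lemma}

\begin{proof}
The last assertion follows from the invariance of the norms. Let $N_0=\dim K[X]_{\le L}$ and $N=LN_0$. Choose torsion points $\gamma_1,\dots,\gamma_N$ which are distinct modulo $H$. The functions $(g_b/P)(X+\gamma_i)$, together with the monomials of degree at most $L$, are linearly independent, as one sees from their poles. So their determinant $\mu$ is nonzero at suitable torsion points $x_1,\dots,x_{sN+N_0}$. We may take these points arbitrarily far along a generic sequence.

Put $\xi(w)=\max_{c,i}\log^+|P(x_c+\gamma_i)|_w^{-1}$. By \eqref{unit} we may assume that $\int_{w\nmid S}\xi\,dw\le1$. Above $S$, the function $\xi$ is a maximum of at most $L^C$ functions whose moments of each order are uniformly bounded, by Theorem~\ref{equi}(i). So $\int\xi\,dw\le C_\epsilon L^\epsilon$.

For each $w$, the determinant does not change if we replace the $g_b$ by the $g_{b,w}$. Hence
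$$0=\int\log|\mu|_w\,dw\le N\int\sum_b\log\|g_{b,w}\|_w\,dw+sN\int\xi\,dw+CLN_0.$$
Dividing by $N$ gives the result.
\end{proof}

Theorem~\ref{main} follows from the next two propositions.

\begin{prop}
\label{linear}
We have $\dim H=d-1$, so that $Z$ is a coset of $H$.
\end{prop}

\begin{proof}
After enlarging $K$, let $\pr:E\to E/H\cong\Ga^e$ be the quotient map, and write $P=P_0\circ\pr$. Suppose that $e\ge2$. Fix $v\notin S$, above $\fp$, at which $\pr$ is integral and smooth, $P_0$ is integral, and $P$ has Gauss norm $1$. Let $Q=p^h$ be large, and put $\Sigma=\pr(E[\fp^{dh}])$ and $N=\#\Sigma\le Q^C$. We claim that for each $w$ above $v$,
\begin{equation}
\label{energy}
\sum_{0\ne\gamma\in\Sigma}-\log\|\gamma\|_w\ge Q/C,
\end{equation}
where $\|\gamma\|_w\le1$ is the maximum norm.

Since $d\Phi_{\fp^d}$ vanishes modulo $v$, the reduction of $E[\fp^{dh}]$ contains the kernel of the $Q$-power Frobenius of $\Ga^d$. Let $\mathcal{G}$ be the identity component of the flat closure of $\Sigma$ over the valuation ring of $K_v$. As $\pr$ is smooth, the special fibre of $\mathcal{G}$ contains the corresponding kernel for $\Ga^e$. By \cite[\S14.4]{Waterhouse}, its coordinate ring is therefore $\mathbb{F}_v[y_1,\dots,y_e]/(y_i^{N_i})$, for powers $N_1\ge\dots\ge N_e\ge Q$ of $p$. So $\mathcal{G}$ has order at least $N_1Q$, and the functions $X_i^{N_1}$ on $\mathcal{G}$ are divisible by a uniformizer. This proves \eqref{energy}.

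Write $\Sigma=\{\gamma_1,\dots,\gamma_N\}$ and $P_j=P_0(\pr X+\gamma_j)$. These are pairwise coprime torsion translates of $P$. Let $\cA=\cA_{N\deg P}\otimes K'$, where $K'=K(E[\fp^{dh}])$. Since $\dim\cA^i\le(iQ^C)^d$, there is $i\le C\log Q$ such that the images of $\cA^i$ and $\cA^{i+1}$ modulo $P$ have dimensions $s$ and at most $2s$. Let $\cK_j$ consist of the elements of $\cA^{i+1}$ divisible by $P_1\cdots P_{j-1}$. It contains $P_1\cdots P_{j-1}\cA^i$. So, by translation invariance, $s_j=\dim\cK_j/\cK_{j+1}$ lies between $s$ and $2s$.

Take a basis of $\cK_1/\cK_{N+1}$ represented by polynomials satisfying \eqref{small}. Take a second basis, with the same determinant, adapted to the filtration. For each $w$, make the first basis triangular with respect to the second by Gaussian elimination. As pivot, always use the polynomial for which the ratio of the current coordinate to the norm $\|\cdot\|_w$ is largest. Then no norm increases. Dividing by the diagonal entries does not change the product of the norms. We obtain $f_{j,b,w}\in\cK_j$, for $b\le s_j$, which form a unitriangular transform of a fixed basis of $\cK_j/\cK_{j+1}$, and
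$$\int\sum_{j,b}\log\|f_{j,b,w}\|_w\,dw\le CNs(\log Q)^2.$$
At almost all $w$ we may simply use fixed representatives of the second basis.

Let $w$ lie above $v$, and let $f=P_1\cdots P_{j-1}f'\in\cK_j$. By Gauss's lemma $\|f'\|_w=\|f\|_w$. Modulo $P_j$ we may replace $f$ by $f'\prod_{l<j}(P_l-P_j)$, whose norm is at most $\|f\|_w\prod_{l<j}\|\gamma_l-\gamma_j\|_w$. Make this replacement, apply Lemma~\ref{nosmall} to each $P_j$, and add. Using \eqref{energy}, we get
$$-C_\epsilon NsQ^{C\epsilon}\le CNs(\log Q)^2-NsQ/C.$$
For small $\epsilon$ and large $Q$ this is false.
\end{proof}

\begin{prop}
\label{torsiondense}
The torsion points are Zariski dense in $Z$.
\end{prop}

\begin{proof}
By Proposition~\ref{linear}, $P$ is the sum of a constant and an additive polynomial $y_0$. For $b\in A$ and $\gamma\in E_{\tor}$, put $P_{b,\gamma}=P(\Phi_b(X)+\gamma)$. Let $Y$ be a component of the intersection of $Z$ with finitely many sets $\{P_{b,\gamma}=0\}$; it is a coset. If $\dim Y>0$, then some $y_0\circ\Phi_b$ is nonconstant on $Y$, because $E_0=0$. Since $y_0(E_{\tor})$ is infinite, the hypersurfaces $Y\cap\{P_{b,\gamma}=0\}$ have dense union in $Y$. By induction on the dimension, it suffices to treat the case where $Y$ is a point $x$, and to show that $x$ is torsion. Let $P_1=P,P_2,\dots,P_h$ be the equations used. Their common zero set is a finite coset.

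Let $M_\ell$ be the space with basis $1$ and the $t^im_j$ with $i\le\ell$. It consists of polynomials of degree at most $p^{C\ell}$. Let $s\le C\ell$ be the dimension of its image modulo $P$. The exterior products of $s$ basis elements, taken modulo $P$, are multiples $c_I\omega$ of a nonzero one among them, $\omega$. At each $w$, represent $\omega$ using the $s$ basis elements for which $|c_I|_w$ is largest. By Lemmas~\ref{size} and~\ref{nosmall}, the tuple $(c_I)$ has height $e^{o(\ell)}$. So the elements of $M_\ell$ divisible by $P$ have a basis whose coordinates have height $e^{o(\ell)}$.

The substitution $X\mapsto\Phi_b(X)+\gamma$ sends $M_\ell$ to $M_{\ell+\deg b}$, by a matrix of bounded height. Hence all $\tau^iP_l$ with $i\le C\ell$ and $l\le h$ lie in the span of $O(\ell)$ elements of $M_{O(\ell)}$ which vanish at $x$ and have coordinates of height $e^{o(\ell)}$.

The additive parts of $P_1,\dots,P_h$ have a finite common kernel. So they generate a $\Kb\{\tau\}$-submodule of finite codimension in $M\otimes\Kb$. Thus, for some $i_0$, each $\tau^{i_0}X_c$ is congruent to an affine function of $\tau$-degree less than $i_0$, modulo $\sum_l\Kb\{\tau\}P_l$. Applying powers of $\tau$ to these relations, we reduce each basis element of $M_\ell$ to an element of a fixed space $M_{\ell_0}$, modulo the $\tau^iP_l$ with $i\le C\ell$.

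By the previous paragraph and Cramer's rule, each basis element of $M_\ell$ therefore has the same value at $x$ as an element of $M_{\ell_0}$ with coordinates of height $e^{o(\ell)}$. So the tuple $((t^im_j)(x))_{i\le\ell,\,j\le r}$ has height $e^{o(\ell)}$. By Lemma~\ref{size}, $x$ is torsion.
\end{proof}

It remains to prove Theorem~\ref{equi}. We may assume that $P$ is nonconstant and that $v\in S$. For a torsion point $x$, let $F_x(s)$ be the proportion of its conjugates with $\log|P(x^\sigma)|_v\le s$.

\begin{lemma}
\label{compare}
Let $L$ be large and $\eta=L^{-1/5}$. Let $x\in E_{\tor}$ and $\cZ\subset E_{\tor}$ satisfy $J_{L^C}(x)=J_{L^C}(\cZ)$. Then there is an average $F_*$ of finitely many functions $F_y$, with $y\in\cZ$, such that for all $s$,
$$F_x(s)\le F_*(s+\eta)+\eta\qquad\text{and}\qquad F_*(s)\le F_x(s+\eta)+\eta.$$
\end{lemma}

\begin{proof}
Let $U_i$ be the quotient of $\cA_L^i$ by the polynomials vanishing at $x$. Since $\dim U_i\le(iL^C)^d$, there is $i\le\sqrt L$ such that $N=\dim U_{i+1}$ satisfies
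$$\dim U_i\ge(1-\epsilon)N,\qquad\epsilon=CL^{-1/2}\log L.$$
Choose a basis $f_1,\dots,f_N$ of $U_{i+1}$ satisfying \eqref{small}. By Galois descent, there are conjugates $x_1,\dots,x_N$ of $x$, and conjugates $y_1,\dots,y_N$ of points of $\cZ$, such that $\mathbf{X}=(f_c(x_b))$ and $\mathbf{Y}=(f_c(y_b))$ are invertible. Let $F_*$ be the average of the $F_{y_b}$.

Let $\beta=C\sqrt L\log L$ be the bound in \eqref{small}. For $w$ above $v$, put
$$\delta_X(w)=N\beta-\log|\det\mathbf{X}|_w\ge0,$$
and define $\delta_Y$ in the same way. By the product formula, both have mean at most $CN\beta$. Each minor of $\mathbf{X}^{-1}\mathbf{Y}$ is, up to sign, a maximal minor of $(\mathbf{X}|\mathbf{Y})$ divided by $\det\mathbf{X}$. So its absolute value is at most $e^{\delta_X(w)}$. Similarly, the minors of $\mathbf{Y}^{-1}\mathbf{X}$ are bounded by $e^{\delta_Y(w)}$.

Fix $w$, and let
$$I=\{b:\log|P(x_b)|_w\le s\},\qquad I'=\{b:\log|P(y_b)|_w\le s+\eta\}.$$
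Consider the elements of $U_i\otimes\Ks$ which vanish at the $x_b$ with $b\notin I$ and at the $y_b$ with $b\in I'$. They form a space of dimension $u\ge\#I-\#I'-\epsilon N$. Let $h=\lfloor L/\deg P\rfloor$, so that $P^hU_i\subset U_{i+1}$. Multiplication by $P^h$ multiplies the largest $u\times u$ minor of the values of a basis at the $x_b$ by at most $e^{hsu}$. For the values at the $y_b$, the factor is at least $e^{h(s+\eta)u}$. Comparing the two through $\mathbf{X}^{-1}\mathbf{Y}$ and its inverse, we get $h\eta u\le\delta_X(w)+\delta_Y(w)$.

Averaging over $w$ gives
$$F_x(s)-F_*(s+\eta)\le\epsilon+\frac{C\beta}{h\eta}\le\eta.$$
The other inequality is proved in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equi}]
(i) Let $s$ be large and $L=\lceil s^{5b}\rceil$, so that $\eta\le s^{-b}$. Apply Lemma~\ref{compare} to the set $\cZ$ given by Proposition~\ref{low} for $L^C$. By Theorem~\ref{lower}, each conjugate $y$ of a point of $\cZ$ satisfies either $P(y)=0$ or
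$$\log|P(y)|_v\ge-\exp\big((C\log\log L)^C\big)>1-s.$$
So $F_*$ is constant on $(-\infty,1-s]$. Since $P(x)\ne0$, the function $F_x$ vanishes near $-\infty$, and the second inequality of Lemma~\ref{compare} shows that this constant is at most $\eta$. The first inequality now gives $F_x(-s)\le2s^{-b}$.

(ii) If $x$ and $y$ are far enough along generic sequences, then $J_{L^C}(x)=J_{L^C}(y)=0$. By Lemma~\ref{compare}, the L\'evy distance between $F_x$ and $F_y$ is then at most $L^{-1/5}$. So the distributions $F_{x_i}$ converge weakly, to a limit independent of the sequence. By Lemma~\ref{size} and part (i), they are uniformly integrable. Hence their means converge to a finite limit, which is also independent of the sequence.
\end{proof}

\begin{remark}
Uniformizability was used only twice, both times through \eqref{U}: to bound a constant field in Step 3 of the proof of Proposition~\ref{low}, and in Lemma~\ref{local}(c). We do not know whether our theorems hold for all abelian $T$-modules. The proof of Theorem~\ref{lower} depends on differentiation in the base field, and it gives no information on Conjecture~\ref{Ih} over number fields.
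\end{remark}

\end{document}
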